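\documentclass[reqno,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ol}{\overline}
\newcommand{\qd}{{[1]}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mt}{mt}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse Uniqueness for Sturm--Liouville Operators]{A Short Proof of Inverse Uniqueness for Sturm--Liouville Operators with Distributional Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sturm--Liouville operators, inverse spectral theory, Liouville transform, two-point maximum principle.}
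\subjclass[2020]{Primary 34A55, 34B24; Secondary 30D15, 34L05.}

\begin{abstract}
Eckhardt, Gesztesy, Nichols, and Teschl showed that, under a bounded type condition, the spectral measure determines a self-adjoint operator associated with
\[
 \tau f = \frac{1}{r} \left( - \big(p[f' + s f]\big)' + s p[f' + s f] + qf\right)
\]
up to a Liouville transform. We give a short proof of this theorem in full generality, allowing singular endpoints and sign changes of $p$.

The proof needs no de Branges spaces, no ordering theorem, and no high-energy asymptotics. The lemma of Heins and de Branges on pairs of entire functions, usually obtained by Carleman's method, is derived from the second derivative test for a function of two points. The Liouville transform is written down explicitly in terms of the Weyl solutions at $z=i$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the inverse spectral problem for the differential expression
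\begin{equation}\label{1.1}
 \tau f = \frac{1}{r} \left( - \big(p[f' + s f]\big)' + s p[f' + s f] + qf\right)
\end{equation}
on an interval $(a,b)\subseteq\R$, where $p^{-1}$, $q$, $r$, $s$ are real-valued and locally integrable and $r>0$. The coefficient $s$ makes room for distributional potentials, $p$ may change sign, and both endpoints may be singular. Our aim is a simple proof of the main theorem of Eckhardt, Gesztesy, Nichols, and Teschl \cite[Theorem~3.4]{EGNT}. It says that two such operators with the same spectral measure differ only by a Liouville transform, provided a certain quotient of solutions is of bounded type.

Uniqueness results of this kind begin with Borg \cite{Bo52} and Marchenko \cite{Ma50}. For Schr\"odinger operators with a regular endpoint, Bennewitz \cite{Be01} found a very short proof, which depends on the asymptotics of solutions for large spectral parameter. Such precise asymptotics are not available for \eqref{1.1}. Bennewitz \cite{Be03} treated more general coefficients (with $s=0$ and a regular left endpoint) by means of a Paley--Wiener theorem, and Eckhardt \cite{E14} reached strongly singular Schr\"odinger operators through de Branges' theory. The proof in \cite{EGNT} continues the latter line. It identifies two chains of de Branges spaces and matches them by the ordering theorem \cite[Theorem~35]{dB68}. It then recovers the coefficients with the help of a second theorem of de Branges \cite[Theorem~I]{dB60} and of high-energy asymptotics for Weyl--Titchmarsh functions.

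The hard part of the ordering theorem is a lemma on two entire functions of small growth which are never large at the same point. It is due to Heins \cite[Theorem~5.1]{He59} and de Branges \cite[Lemma~8]{dB68}; Kulikov \cite[Theorem~1.1]{Ku20} observed that only one of the two functions has to be of minimal type. The proofs known to us use Carleman's method, that is, Wirtinger's inequality on circular arcs and a differential inequality for integral means; see also \cite[Appendix~III]{Ro14}.

Our proof is simpler in two respects. First, we prove this lemma by calculus: we maximize a quotient $u(z)v(\zeta)/w(z,\zeta)^2$ with an explicit $w$ and look at the point where the maximum is attained. Second, we do not compare chains of spaces. We match those points of the two intervals at which the tails of the Weyl solutions have equal norms. This defines the Liouville transform by explicit formulas, from which its regularity can be read off. Apart from the direct spectral theory needed to state the theorem, we only quote textbook results, namely Nevanlinna's factorization and standard facts on absolutely continuous functions.

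Several ideas are borrowed. The functions $A$ and $B$ in \eqref{3.3}, together with the estimates that make the lemma applicable to them, are adapted from de Branges' proof of the ordering theorem; compare also \cite{Be01}, \cite{Be03}. Lemma~\ref{lA.1} is a theorem of Krein \cite{Kr47}. Doubling the variables and moving two points as mirror images of each other is the technique of Ishii and Lions \cite{IL90} and, in probabilistic form, of Lindvall and Rogers \cite{LR86}. Products of quantities attached to two disjointly supported subharmonic functions are familiar from Alt, Caffarelli, and Friedman \cite{ACF84}. We are not aware of an earlier proof of the Heins--de Branges lemma along these lines.

The paper is arranged as follows. Section~\ref{s2} collects the required direct spectral theory, and Section~\ref{s3} contains the uniqueness theorem, Theorem~\ref{t3.4}, and its proof. The two facts about entire functions used there are proved in Appendices~\ref{sA} and~\ref{sB}, which are independent of the rest.

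As for notation, $\C_+$ is the open upper half-plane, $\ln_+=\max(\ln,0)$, and $\chi_X$ is the characteristic function of a set $X$. Scalar products are linear in the first entry. A meromorphic function on $\C_+$ is of \emph{bounded type} if it is a quotient of two bounded analytic functions; these functions form a field. The \emph{mean type} of an analytic function $F$ of bounded type is $\mt(F)=\limsup_{y\to\infty}y^{-1}\ln|F(iy)|$.

\section{Preliminaries on Sturm--Liouville Operators}\label{s2}

The direct spectral theory summarized here is developed in \cite[Sections~2--9]{EGNTa}. Our standing assumptions are those of \cite{EGNT}.

\begin{hypothesis}\label{h2.1}
$(i)$ The functions $p$, $q$, $r$, $s$ are real-valued and measurable on $(a,b)\subseteq\R$, with $p\neq0$ and $r>0$ a.e.\ and $p^{-1},q,r,s\in L^1_{\mathrm{loc}}((a,b);dx)$.

\noindent
$(ii)$ $S$ is a self-adjoint realization of $\tau$ in $\cH=L^2((a,b);r(x)dx)$ with separated boundary conditions.

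\noindent
$(iii)$ For each $z\in\C$, $\phi_z$ is a nontrivial solution of $(\tau-z)u=0$ which lies in $\dom(S)$ near $a$, and $z\mapsto\phi_z(x)$, $z\mapsto\phi_z^\qd(x)$ are real entire for all $x\in(a,b)$.
\end{hypothesis}

Here $f^\qd=p[f'+sf]$ is the quasi-derivative, and $\tau$ acts on functions $f$ for which $f$ and $f^\qd$ are locally absolutely continuous. A solution \emph{lies in $\dom(S)$ near} an endpoint if it is square integrable there with weight $r$ and satisfies the boundary condition there, if there is one. The equation $(\tau-z)u=0$ is equivalent to
\begin{equation}\label{2.1}
 \begin{pmatrix} u\\ u^\qd\end{pmatrix}'=(M-zrL)\begin{pmatrix} u\\ u^\qd\end{pmatrix},\qquad
 M=\begin{pmatrix}-s&p^{-1}\\ q&s\end{pmatrix},\quad L=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}

Write $W(f,g)=fg^\qd-f^\qd g$. For nonreal $z$, the Weyl solution $\psi_z$ is the unique solution which lies in $\dom(S)$ near $b$ and satisfies $W(\psi_z,\phi_z)=1$. In particular, $\psi_{\ol z}=\ol{\psi_z}$. The Lagrange identity and the boundary conditions give
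\begin{equation}\label{2.2}
 W(\phi_z,\phi_\zeta)(x)=(z-\zeta)\int_a^x\phi_z\phi_\zeta\,r\,dt
\end{equation}
as well as
\begin{equation}\label{2.3}
 \im\big(\psi_i^\qd(x)\ol{\psi_i(x)}\big)=N(x),\quad\text{where}\quad N(x)=\int_x^b|\psi_i|^2\,r\,dt>0 .
\end{equation}
Thus $\psi_i$ has no zeros. The \emph{tails}
\[
 \omega_x=\chi_{(x,b)}\psi_i,\quad x\in(a,b),
\]
satisfy $\|\omega_x\|^2=N(x)$. They span a dense subspace of $\cH$, because $\int_x^b f\ol{\psi_i}\,r\,dt=0$ for all $x$ forces $f=0$.

For $f\in\cH$ vanishing near $b$ and $g\in\cH$ vanishing near $a$, put
\[
 \hat f(z)=\int_a^b\phi_zf\,r\,dt,\quad z\in\C,\qquad \check g(z)=\int_a^b\psi_zg\,r\,dt,\quad z\in\C\setminus\R .
\]
If $f$ has compact support, then $\hat f$ is entire. The \emph{spectral measure} $\mu$ is the unique locally finite Borel measure on $\R$ for which $f\mapsto\hat f$ extends to a unitary map $\cF:\cH\to L^2(\R;d\mu)$ that turns $S$ into multiplication by the independent variable. Since $\phi_\lambda$ is real for real $\lambda$, the map $\cF$ commutes with complex conjugation. Consequently, for nonreal $z$,
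\begin{equation}\label{2.4}
 \int_a^b f\,(S-z)^{-1}g\;r\,dt=\cC_z(\cF f,\cF g),\qquad \cC_z(F,G):=\int_\R\frac{F(\lambda)G(\lambda)}{\lambda-z}\,d\mu(\lambda).
\end{equation}
Clearly $|\cC_z(F,G)|\le\|F\|\|G\|/|\im z|$. Moreover, $z\mapsto\cC_z(F,G)$ is of bounded type in $\C_+$. Indeed, it is a linear combination of four analytic functions $n$ with $\im n\geq0$, for which $1/(n+i)$ is bounded.

Finally, the resolvent has the integral kernel $\phi_z(\min(x,t))\psi_z(\max(x,t))$. Hence, if $g$ vanishes on $(a,c)$, then
\begin{equation}\label{2.5}
 (S-z)^{-1}g=\check g(z)\,\phi_z\quad\text{on }(a,c).
\end{equation}
If in addition $f$ vanishes on $(c,b)$, then \eqref{2.4} becomes
\begin{equation}\label{2.6}
 \hat f(z)\,\check g(z)=\cC_z(\hat f,\cF g),\quad z\in\C\setminus\R.
\end{equation}

\section{Uniqueness in Terms of the Spectral Measure}\label{s3}

The growth condition in \cite{EGNT} is expressed through the entire functions
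\[
 E(z,c)=\phi_z(c)+i\phi_z^\qd(c),\quad c\in(a,b).
\]
The following observation is all that we need to know about them.

\begin{lemma}\label{l3.1}
Assume Hypothesis~\ref{h2.1}. If $c\in(a,b)$ and $f\in\cH$ has compact support, then $\hat f/E(\,\cdot\,,c)$ is of bounded type in $\C_+$.
\end{lemma}

\begin{proof}
Let $e=\chi_{(a,c)}\phi_{-i}$. By \eqref{2.2}, for $z\in\C_+$,
\[
 \hat e(z)=\frac{W(\phi_z,\phi_{-i})(c)}{z+i},\qquad |E(z,c)|^2\geq|\phi_z(c)|^2+|\phi_z^\qd(c)|^2 .
\]
So $\hat e/E(\,\cdot\,,c)$ is bounded and analytic in $\C_+$. Let $g=\ol{\omega_d}$, where $d$ lies to the right of $c$ and of the support of $f$. Then $\hat e(i)\check g(i)>0$, and \eqref{2.6} shows that $\hat f/\hat e=\cC_z(\hat f,\cF g)/\cC_z(\hat e,\cF g)$ is of bounded type.
\end{proof}

From now on we consider two operators and distinguish the objects attached to them by a subscript $j=1,2$.

\begin{hypothesis}\label{h3.2}
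For $j=1,2$, Hypothesis~\ref{h2.1} holds for $\tau_j$, $S_j$, and $\phi_{j,z}$ on $(a_j,b_j)$. The quotient $E_1(\,\cdot\,,c_1)/E_2(\,\cdot\,,c_2)$ is of bounded type in $\C_+$ for some $c_1\in(a_1,b_1)$ and $c_2\in(a_2,b_2)$, and $\mu_1=\mu_2=:\mu$.
\end{hypothesis}

Under this hypothesis, $U=\cF_1^{-1}\cF_2:\cH_2\to\cH_1$ is unitary, commutes with complex conjugation, and satisfies $S_1=US_2U^{-1}$. The main step is to show that $U$ maps tails to tails.

\begin{lemma}\label{l3.3}
Assume Hypothesis~\ref{h3.2}. If $N_1(x_1)=N_2(x_2)$, then
\begin{equation}\label{3.1}
 U\omega_{2,x_2}=\omega_{1,x_1}.
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,2$, let $f_j,g_j\in\cH_j$ be real-valued unit vectors such that $f_j$ has compact support in $(a_j,x_j)$ and $g_j$ vanishes on $(a_j,x_j)$. For nonreal $z$, set
\begin{gather}
 \alpha(z)=\hat f_1(z)\check g_2(z),\qquad \beta(z)=\hat f_2(z)\check g_1(z),\label{3.2}\\
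 A(z)=\alpha(z)-\cC_z(\hat f_1,\cF_2g_2),\qquad B(z)=\beta(z)-\cC_z(\hat f_2,\cF_1g_1).\label{3.3}
\end{gather}

\emph{Step 1: $A$ and $B$ extend to real entire functions.}
If $h\in\cH_2$ has compact support in $(a_2,x_2)$, then \eqref{2.6} gives
\[
 \hat h(z)A(z)=\int_\R\frac{\hat f_1(z)\hat h(\lambda)-\hat h(z)\hat f_1(\lambda)}{\lambda-z}\,(\cF_2g_2)(\lambda)\,d\mu(\lambda).
\]
The fraction is entire in $z$ and $\lambda$. For $|z|\le R$ it is dominated by a constant multiple of $\chi_{[-R-1,R+1]}+|\hat h|+|\hat f_1|\in L^2(\R;d\mu)$. Hence the integral is entire. Since $h$ can be chosen such that $\hat h$ is nonzero at any prescribed point, $A$ extends to an entire function, and $A(\ol z)=\ol{A(z)}$ by \eqref{3.3}. The same argument applies to $B$.

\emph{Step 2: $A\equiv0$ or $B\equiv0$.}
By \eqref{2.6}, $\alpha\beta=\cC_z(\hat f_1,\cF_1g_1)\,\cC_z(\hat f_2,\cF_2g_2)$. Thus
\begin{equation}\label{3.4}
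 |\alpha\beta|\le|\im z|^{-2},\qquad |A-\alpha|\le|\im z|^{-1},\qquad|B-\beta|\le|\im z|^{-1},
\end{equation}
and therefore $\min(|A|,|B|)\le2/|\im z|$.

By Lemma~\ref{l3.1} and Hypothesis~\ref{h3.2}, the quotient $\hat f_1/\hat f_2$ is of bounded type. Hence so are $\alpha=(\hat f_1/\hat f_2)\,\cC_z(\hat f_2,\cF_2g_2)$ and $A$, and likewise $\beta$ and $B$. Mean types add under multiplication (see Appendix~\ref{sA}), so \eqref{3.4} shows that $\mt(\alpha)\le0$ or $\mt(\beta)\le0$, and then that $\mt(A)\le0$ or $\mt(B)\le0$. By Lemma~\ref{lA.1}, both $A$ and $B$ are of finite exponential type and one of them is of type zero. Now Lemma~\ref{lB.1} yields the claim.

\emph{Step 3: Conclusion.}
The function $A$ depends only on $(f_1,g_2)$, and $B$ depends only on $(f_2,g_1)$. Hence one of the two vanishes for all choices. Since \eqref{3.1} is unchanged when the two operators are interchanged, we may assume that it is $A$. By linearity, $A$ then also vanishes with $g=\omega_{2,x_2}$ in place of $g_2$.

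Let $n=N_1(x_1)=N_2(x_2)$, so that $\check g(-i)=n$. As $\cF_2g=\cF_1Ug$, the equation $A(-i)=0$ reads, in view of \eqref{2.4},
\[
 \int_{a_1}^{b_1}f_1\,\big[n\,\phi_{1,-i}-(S_1+i)^{-1}Ug\big]\,r_1\,dt=0 .
\]
Since $f_1$ is arbitrary, $(S_1+i)^{-1}Ug=n\,\phi_{1,-i}$ on $(a_1,x_1)$. Applying $\tau_1+i$ shows that $Ug$ vanishes on $(a_1,x_1)$. Comparison with \eqref{2.5} then gives
\[
 \langle Ug,\omega_{1,x_1}\rangle=\int_{x_1}^{b_1}\psi_{1,-i}\,Ug\;r_1\,dt=n=\|Ug\|^2=\|\omega_{1,x_1}\|^2 .
\]
Hence $\|Ug-\omega_{1,x_1}\|=0$.
\end{proof}

We are ready for the uniqueness theorem, which is \cite[Theorem~3.4]{EGNT}.

\begin{theorem}\label{t3.4}
Assume Hypothesis~\ref{h3.2}. Then there exist a locally absolutely continuous bijection $\eta:(a_1,b_1)\to(a_2,b_2)$ and real-valued, locally absolutely continuous functions $\kappa$, $\nu$ on $(a_1,b_1)$ such that, almost everywhere,
\begin{equation}\label{3.5}
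\begin{split}
 \eta'\,r_2\circ\eta&=\kappa^2r_1,\\
 p_2\circ\eta&=\eta'\kappa^2p_1,\\
 \eta'\,s_2\circ\eta&=s_1+\kappa^{-1}(\kappa'-\nu p_1^{-1}),\\
 \eta'\,q_2\circ\eta&=\kappa^2q_1+2\kappa\nu s_1-\nu^2p_1^{-1}+\kappa'\nu-\kappa\nu'.
\end{split}
\end{equation}
The map $V:\cH_2\to\cH_1$, $Vf=\kappa\cdot(f\circ\eta)$, is unitary, and $S_1=VS_2V^{-1}$.
\end{theorem}

\begin{proof}
Abbreviate $\psi_j=\psi_{j,i}$. The function $N_j$ is a decreasing homeomorphism of $(a_j,b_j)$ onto some interval $(0,n_j)$, where $n_j\le\infty$. If we had $n_2<n_1$, then $n_2=N_1(c)$ for some $c$, and by Lemma~\ref{l3.3} all functions $U\omega_{2,x}$ would vanish on $(a_1,c)$. This is impossible, since they span a dense subspace of $\cH_1$. By symmetry, $n_1=n_2$. We can therefore define
\begin{equation}\label{3.6}
 \eta=N_2^{-1}\circ N_1,\qquad \kappa=\frac{\psi_1}{\psi_2\circ\eta},\qquad \nu=\frac{\psi_1^\qd-\kappa^{-1}\,\psi_2^\qd\circ\eta}{\psi_2\circ\eta}.
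\end{equation}

The image of a Borel set $X$ under $N_j$ has Lebesgue measure $\int_X|\psi_j|^2r_j\,dt$, where the integrand is positive a.e. So the increasing homeomorphisms $\eta$ and $\eta^{-1}$ map null sets to null sets. They are therefore locally absolutely continuous, and the chain and substitution rules apply to them (see \cite[Chapter~IX]{Na55}). Since $\psi_1$ and $\psi_2$ have no zeros, $\kappa$, $\kappa^{-1}$, and $\nu$ are locally absolutely continuous as well.

Differentiating $N_2\circ\eta=N_1$ gives $\eta'\,r_2\circ\eta=|\kappa|^2r_1$, so $V$ is an isometry. By \eqref{3.6} and Lemma~\ref{l3.3},
\[
 V\omega_{2,\eta(x)}=\omega_{1,x}=U\omega_{2,\eta(x)},\quad x\in(a_1,b_1).
\]
Hence $V=U$. In particular, $V$ is unitary and $S_1=VS_2V^{-1}$. As $U$ commutes with conjugation, $\kappa$ is real, which proves the first relation in \eqref{3.5}. Next, \eqref{3.6} gives
\[
 \psi_1^\qd\ol{\psi_1}=\kappa\nu\,|\psi_2\circ\eta|^2+\big(\psi_2^\qd\ol{\psi_2}\big)\circ\eta .
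\]
Taking imaginary parts and using \eqref{2.3} and $N_1=N_2\circ\eta$, we see that $\nu$ is real.

To obtain the remaining relations, write \eqref{3.6} as
\[
 \Psi_1=T\,(\Psi_2\circ\eta),\qquad \Psi_j=\begin{pmatrix}\psi_j\\ \psi_j^\qd\end{pmatrix},\quad T=\begin{pmatrix}\kappa&0\\ \nu&\kappa^{-1}\end{pmatrix},
\]
and differentiate by means of \eqref{2.1} with $z=i$. The terms containing $L$ cancel, because $r_1LT=\kappa r_1L=\eta'(r_2\circ\eta)TL$. What remains is
\[
 \big[M_1T-T'-\eta'\,T(M_2\circ\eta)\big](\Psi_2\circ\eta)=0\quad\text{a.e.}
\]
The matrix in brackets is real, and the vectors $\Psi_2$ and $\ol{\Psi_2}$ are linearly independent at every point by \eqref{2.3}. So this matrix vanishes, that is,
\[
 \eta'\,M_2\circ\eta=T^{-1}(M_1T-T').
\]
The $(1,2)$, $(1,1)$, and $(2,1)$ entries of this identity are the last three relations in \eqref{3.5}.
\end{proof}

\begin{remark}
The bounded type condition enters only in Step~2 of the proof of Lemma~\ref{l3.3}, where it limits the growth of $A$ and $B$. It cannot be omitted, even for regular Schr\"odinger operators; see the example in \cite[Section~4]{E14}.
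\end{remark}

\appendix

\section{Growth of Entire Functions of Bounded Type}\label{sA}

We use Nevanlinna's factorization in the following form (see \cite[Chapter~6]{RR94}). If $F\not\equiv0$ is analytic and of bounded type in $\C_+$, then
\begin{equation}\label{A.1}
 \ln|F(z)|=\ln|\Pi(z)|+k\im z+\int_\R\frac{\im z}{|z-t|^2}\,d\sigma(t),\quad z\in\C_+,
\end{equation}
with a Blaschke product $\Pi$, a real number $k$, and a real measure $\sigma$ satisfying $\int_\R(1+t^2)^{-1}d|\sigma|(t)<\infty$. In any such representation, $k=\mt(F)$. It follows that $\mt(FG)=\mt(F)+\mt(G)$, where $\mt(0)=-\infty$.

The next result is due to Krein \cite{Kr47}. We include its short proof.

\begin{lemma}\label{lA.1}
Let $F$ be real entire and of bounded type in $\C_+$. Then $F$ is of finite exponential type, that is, $\max_{|z|\le R}\ln_+|F(z)|=O(R)$ as $R\to\infty$. If $\mt(F)\le0$, then $F$ is of type zero, that is, this maximum is $o(R)$.
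\end{lemma}

\begin{proof}
Let $F\not\equiv0$ and $k_+=\max(\mt(F),0)$. On the half-disk $\{z\in\C_+ : |z|\le2R\}$, estimate the kernel in \eqref{A.1} by $1/|z-t|$ if $|t|\le4R$, and by $8R/t^2$ otherwise. This shows that its mean over the half-disk is at most $CR/(R^2+t^2)$, with an absolute constant $C$. Since $|\Pi|\le1$ and $|F(\ol z)|=|F(z)|$, the mean of $\ln_+|F|$ over the disk $|z|\le2R$ is at most
\[
 2k_+R+CR\int_\R\frac{d|\sigma|(t)}{R^2+t^2}=2k_+R+o(R).
\]
As $\ln_+|F|$ is nonnegative and subharmonic, its values on $|z|\le R$ are at most four times this mean.
\end{proof}

\section{The Heins--de Branges Lemma via a Two-Point Maximum Principle}\label{sB}

\begin{lemma}\label{lB.1}
Let $A$ and $B$ be entire functions of finite exponential type, one of which is of type zero. If
\[
 \min\big(|A(z)|,|B(z)|\big)\le\frac{C}{|\im z|},\quad z\in\C\setminus\R,
\]
for some $C>0$, then $A\equiv0$ or $B\equiv0$.
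\end{lemma}

\begin{proof}
Suppose that neither function vanishes identically. Translating along the real axis and multiplying both functions by a constant, we may assume that $\ln|A(0)|\geq1$ and $\ln|B(0)|\geq1$; this only changes $C$. For $\eps>0$, consider on the closed unit disk $D$ the functions
\[
 u(z)=\ln_+|A(Cz/\eps)|,\qquad v(z)=\ln_+|B(Cz/\eps)|.
\]
They are continuous and subharmonic, and each is harmonic where it is positive. Moreover, $u(0)v(0)\geq1$, $\max_Du\cdot\max_Dv=o(\eps^{-2})$ as $\eps\downarrow0$, and
\begin{equation}\label{B.1}
 u(z)v(z)=0\quad\text{if }|\im z|\geq\eps .
\end{equation}
We compare $u(z)v(\zeta)$ with the square of
\[
 w(z,\zeta)=240\eps+8|z-\zeta|-3|z-\zeta|^2+|z+\zeta|^2,\quad z,\zeta\in D.
\]
This function is symmetric and has Lipschitz constant at most $12$ in each variable. Since $8d-3d^2\geq d^2$ for $0\le d\le2$, we also have
\begin{equation}\label{B.2}
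 w(z,\zeta)\geq240\eps+|z-\zeta|^2+|z+\zeta|^2=240\eps+2|z|^2+2|\zeta|^2 .
\end{equation}

Let $u(z)v(\zeta)/w(z,\zeta)^2$ attain its maximum over $D\times D$ at $(z_0,\zeta_0)$. The quotient is at least $(240\eps)^{-2}$ at $(0,0)$, whereas by \eqref{B.2} it is uniformly $o(\eps^{-2})$ where $|z|\geq1/2$ or $|\zeta|\geq1/2$. So we can fix $\eps<1/8$ such that $|z_0|,|\zeta_0|<1/2$. Put $w_0=w(z_0,\zeta_0)$. After multiplying $u$ and $v$ by positive constants, we have
\begin{equation}\label{B.3}
 u(z_0)=v(\zeta_0)=w_0,\qquad u(z)v(\zeta)\le w(z,\zeta)^2,\quad z,\zeta\in D.
\end{equation}

\emph{Case 1: $z_0=\zeta_0$.}
Then $|\im z_0|<\eps$ by \eqref{B.1}. On the circle $|z-z_0|=4\eps$ we have $w(z,z_0)\le w_0+48\eps\le\frac65w_0$, so that $u,v\le\frac{36}{25}w_0$ there by \eqref{B.3}. On two thirds of this circle, $|\im(z-z_0)|\geq2\eps$, and there $u$ or $v$ vanishes by \eqref{B.1}. The mean value inequality for $u+v$ now gives the contradiction
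\[
 2w_0\le\Big(\frac23+2\cdot\frac13\Big)\frac{36}{25}\,w_0=\frac{48}{25}\,w_0 .
\]

\emph{Case 2: $z_0\neq\zeta_0$.}
Here \eqref{B.1} is not needed, and $w$ is invariant under a common rotation of $z$ and $\zeta$. We may thus assume that $d=z_0-\zeta_0>0$. Write $z_0+\zeta_0=\alpha+i\beta$ with real $\alpha,\beta$, and set $\gamma=8-6d$. By \eqref{B.3}, the function $w(z,\zeta)^2-u(z)v(\zeta)$ has a minimum at $(z_0,\zeta_0)$, and it is smooth near this point. Its first derivatives vanish there, which means that
\begin{equation}\label{B.4}
 \nabla u(z_0)=2(\gamma+2\alpha,\,2\beta),\qquad\nabla v(\zeta_0)=2(-\gamma+2\alpha,\,2\beta).
\end{equation}
Now move the two points as mirror images of each other,
\[
 z=z_0+x+iy,\qquad\zeta=\zeta_0-x+iy,
\]
and regard $u(z)$, $v(\zeta)$, and $w(z,\zeta)$ as functions of $(x,y)$ near the origin. The first two are harmonic, and
\[
 w=w_0+2\gamma x+4\beta y-12x^2+4y^2 .
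\]
Using \eqref{B.4}, with the sign of the $x$-derivative of $v$ reversed by the reflection, we find at the origin
\begin{align*}
 \Delta(uv)&=2\,\nabla u\cdot\nabla v=8\gamma^2+32\beta^2-32\alpha^2,\\
 \Delta(w^2)&=2|\nabla w|^2+2w\Delta w=8\gamma^2+32\beta^2-32w_0 .
\end{align*}
Hence $\Delta(w^2-uv)=32(\alpha^2-w_0)$, which is negative by \eqref{B.2}. This is impossible at a minimum.
\end{proof}

\end{document}
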